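\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}

\begin{document}
\title[Density of Entire and Ancient Solutions]
{Density of Entire and Ancient Solutions of Semilinear Heat Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Bardos--Tartar density problem for the semilinear heat equation
\[
u_t=\Delta u-f(u)\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega .
\]
The range of the solution operator is known to be dense if $f$ is globally
Lipschitz, and bounded if $f(u)=u^3$. We find the exact threshold. If
$\Omega\subset\R^n$ is bounded and open, $f$ is odd and $f(u)/u$ is
nondecreasing for $u>0$, then the range is dense if and only if $f$ satisfies
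Osgood's condition at infinity. In that case the values of entire solutions
are already dense. For the Fujita equation $u_t=\Delta u+|u|^{p-1}u$ we prove
that the values of ancient solutions emanating from steady states are dense.
This holds on $\R^n$ for all $p>1$, and on finite unions of lattice cubes for
all subcritical $p$.
\end{abstract}
\maketitle

\section{Introduction}

The semilinear heat equation is the basic model of diffusion combined with a
local reaction. We consider it on an open set $\Omega\subset\R^n$:
\begin{equation}\label{main}
\begin{cases}
u_t=\Delta u-f(u),& x\in\Omega,\\
u=0,& x\in\partial\Omega,
\end{cases}
\end{equation}
where $f$ is locally Lipschitz and $f(0)=0$. Solutions may change sign. They
are required to be bounded on compact time intervals and to satisfy Duhamel's
formula for the Dirichlet heat semigroup. A solution is \emph{ancient} if it is
defined for all $t\le0$, and \emph{entire} if it is defined for all $t\in\R$.
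We write $S(T)$ for the solution operator on $L^\infty(\Omega)$.

Because of smoothing, most states have no past at all. Bardos and Tartar
\cite{BT} raised the question, for nonlinear parabolic equations, whether the
states that do have a past of length $T$ form a dense set. For \eqref{main}
there are three basic situations.
\begin{enumerate}
\item[{\bf(1)}] If $f$ is globally Lipschitz, the range of $S(T)$ is dense.
This is a theorem of Fabre, Puel and Zuazua \cite{FPZ}.
\item[{\bf(2)}] If $f(u)=u^3$, solutions of $y'=-f(y)$ come down from infinity
in finite time. By comparison, the range of $S(T)$ is bounded; see \cite{BT}.
\item[{\bf(3)}] If $f(u)=-|u|^{p-1}u$, this obstruction is absent. However, the
large data needed to compensate for diffusion may blow up before time $T$.
\end{enumerate}

Most later work concerns the two-dimensional periodic Navier--Stokes equations.
Constantin, Foias, Kukavica and Majda \cite{CFKM} proved that the values of
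entire solutions are dense in a weak norm, and Barnes, Liew and Titi \cite{BLT}
recently obtained density in the energy norm. That theory rests on the
orthogonality relations of the Navier--Stokes nonlinearity, which
\eqref{main} does not share. For \eqref{main}, the theorem of \cite{FPZ} is the
strongest positive result that we know. Here we locate the boundary between
{\bf(1)} and {\bf(2)}, and we prove density in case {\bf(3)} for a class of
domains.

\subsection*{Statement of Main Results.}
Our first result assumes that
\begin{equation}\label{A}
|f(u)-u\,g(|u|)|\le L|u|\qquad\text{for all }u\in\R,
\end{equation}
for some $L\ge0$ and some continuous nondecreasing
$g:[0,\infty)\to[0,\infty)$. This covers every globally Lipschitz $f$. It also
covers every odd $f$ for which $f(u)/u$ is nondecreasing on $(0,\infty)$, such
as an odd $f$ that is convex there. Under \eqref{A} all solutions are global
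forward in time. For bounded $\Omega$, let $\Pi_\Lambda$ be the orthogonal
projection onto the Dirichlet eigenfunctions with eigenvalue at most $\Lambda$.

\begin{theorem}[Absorption type]\label{T1}
Let $\Omega\subset\R^n$ be a nonempty bounded open set and let $f$ satisfy
\eqref{A}. The following are equivalent.
\begin{enumerate}
\item[(a)] Osgood's condition holds:
\begin{equation}\label{O}
\int_1^\infty\frac{dy}{y\,(1+g(y))}=\infty .
\end{equation}
\item[(b)] For some $T>0$, the range of $S(T)$ is dense in $L^2(\Omega)$.
\item[(c)] The set $\mathcal E=\{u(0):u\text{ is an entire solution of
\eqref{main}}\}$ is dense in $L^2(\Omega)$.
\end{enumerate}
If they hold, then $\Pi_\Lambda\mathcal E=\Pi_\Lambda L^2(\Omega)$ for every
$\Lambda$. If in addition $\Omega$ is regular for the Dirichlet problem, then
$\mathcal E$ is dense in $C_0(\Omega)$.
\end{theorem}

\begin{remark}
For $f(u)=u\log^q(e+|u|)$ with $q\ge0$, density holds exactly when $q\le1$. No
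growth or doubling condition is imposed on $g$, which may increase by
arbitrarily large factors on arbitrarily short intervals.
\end{remark}

By a \emph{lattice domain} we mean the interior of a finite union of closed
cubes of one cubic grid.

\begin{theorem}[Source type]\label{T2}
Let $f(u)=-|u|^{p-1}u$ with $p>1$. Assume one of the following.
\begin{enumerate}
\item[(i)] $\Omega$ is a lattice domain, $(n-2)p<n+2$, and $w\in C_0(\Omega)$.
\item[(ii)] $\Omega=\R^n$, and $w$ is bounded and uniformly continuous.
\end{enumerate}
Then there are bounded ancient solutions $u_j$ and steady states $\phi_j$ of
\eqref{main} such that
\[
\lim_{t\to-\infty}\|u_j(t)-\phi_j\|_\infty=0\ \text{ for each }j,
\qquad
\lim_{j\to\infty}\|u_j(0)-w\|_\infty=0 .
\]
\end{theorem}

\begin{remark}
Thus the unstable sets of the steady states fill the phase space densely. We do
not know whether (i) extends to all bounded domains, since our proof uses odd
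reflection across the grid. Theorem \ref{T1} leaves open absorption terms whose
even part is superlinear.
\end{remark}

For Theorem \ref{T1}, we prescribe an envelope for $|u|$ in the past and freeze
$g$ at the height of this envelope. The remainder is treated as a source term,
and is inverted with a convex weight in time, in the tradition of \cite{AN}. To
reach \eqref{O} without a logarithmic loss, we use uniformly local norms whose
length scale adapts to the oscillation of $g$. For Theorem \ref{T2}, we store
$w$ in the most unstable modes of a rapidly oscillating steady state, which
then collapses to zero and leaves $w$ behind.

Section \ref{s2} treats the linear backward problem. Section \ref{s3}
constructs the entire solutions and proves Theorem \ref{T1}. Section \ref{s4}
proves Theorem \ref{T2}.

\section{Study of a backward linear problem}\label{s2}

Functions on $\Omega$ are extended by zero. For $\ell>0$ put
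\[
\|v\|_{[\ell]}=\sup_Q\Big(\ell^{-n}\int_Q|v|^2\Big)^{1/2}\le\|v\|_\infty,
\]
where $Q$ ranges over the translates of $[0,\ell]^n$. Covering by cubes gives
\begin{equation}\label{scale}
\|v\|_{[\ell']}\le C_0\Big(1+\frac{\ell}{\ell'}\Big)^{n/2}\|v\|_{[\ell]},
\qquad
\big\|e^{\theta\Delta}|v|\big\|_\infty
\le C_0\Big(1+\frac{\ell}{\sqrt\theta}\Big)^{n/2}\|v\|_{[\ell]} .
\end{equation}
Here $C_0=C_0(n)$, and $e^{\theta\Delta}$ is the heat semigroup of $\R^n$, which
dominates that of $\Omega$. The next lemma uses the wave equation method of
Cheeger, Gromov and Taylor \cite{CGT}.

\begin{lemma}\label{mult}
Let $\Omega$ be open, let $W$ be bounded and real, and suppose that the
Dirichlet operator $A=-\Delta+W$ is nonnegative. For $v\in L^2(\Omega)$,
\begin{align}
\|F(A)v\|_{[\ell]}&\le C(n)\,\|F(z^2/\ell^2)\|_{H^{n+1}(\R_z)}\,\|v\|_{[\ell]},
\label{m1}\\
\|F(A)v\|_\infty&\le C(n,\|W\|_\infty)\,
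\|e^{z^2/2}F(z^2)\|_{H^{n+1}(\R_z)}\,\|v\|_\infty .\label{m2}
\end{align}
\end{lemma}

\begin{proof}
With $\Phi(z)=F(z^2/\ell^2)$ we have
\[
F(A)=\frac1{2\pi}\int_\R\widehat\Phi(\xi)\cos(\xi\ell\sqrt A)\,d\xi .
\]
The operator $\cos(\xi\ell\sqrt A)$ is a contraction on $L^2$. By finite speed
of propagation it enlarges supports by a distance at most $|\xi|\ell$; see
\cite{CGT,Si}. Hence its norm for $\|\cdot\|_{[\ell]}$ is at most
$C(1+|\xi|)^{n/2}$, and the Cauchy--Schwarz inequality gives \eqref{m1}. For
\eqref{m2}, apply \eqref{m1} with $\ell=1$ to $e^{\nu/2}F(\nu)$. Then use
$|e^{-A/2}v|\le e^{\|W\|_\infty/2}e^{\Delta/2}|v|$ and \eqref{scale}.
\end{proof}

By duality, an operator satisfying \eqref{m2} is bounded on $L^1$. It therefore
extends weak-$*$ continuously to $L^\infty$ with the same bound.

Until the end of Section \ref{s3}, $\Omega$ is bounded and $A=-\Delta$. We fix
\[
M=n+8,\qquad \eta=\frac1{8M},
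\]
and then $r_0=r_0(n)\ge40/\eta$ so large that
\begin{equation}\label{r0}
e^3C_0(2+r)^{n/2}\le e^r\qquad\text{for all }r\ge r_0 .
\end{equation}

\begin{definition}
A pair $(\lambda,r)$ of positive continuous functions on $[0,\infty)$ is
admissible if
\begin{itemize}
\item[(W1)] $r\ge r_0$ and $r$ is $\eta$-Lipschitz;
\item[(W2)] $\lambda(s)\ge\lambda(\sigma)\exp\int_\sigma^sr^{-2}$ for
$\sigma\le s$, and $\lambda(s)\to\infty$ as $s\to\infty$;
\item[(W3)] $\lambda(s+r(s))\le2\lambda(s)$ whenever $r(s)>r_0$.
\end{itemize}
For such a pair we put $\ell(s)=r(s)/\sqrt{\lambda(s)}$ and
$|v|_s=\|v\|_{[\ell(s)]}$.
\end{definition}

The main result of this section solves a backward heat equation with a constant
that does not depend on the pair.

\begin{proposition}\label{lin}
Let $(\lambda,r)$ be admissible. There is a linear operator $\mathcal T$ with
the following properties. Let $h:[0,\infty)\to L^2(\Omega)$ be measurable with
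$\sup_sr(s)|h(s)|_s<\infty$. Then $v=\mathcal Th$ solves
\begin{equation}\label{back}
v_s=\Big(\frac{A}{\lambda(s)}-1\Big)v+h,\qquad s\ge0,
\end{equation}
in each eigenspace of $A$, and
\begin{equation}\label{linest}
\sup_s|v(s)|_s\le C(n)\sup_s r(s)|h(s)|_s,\qquad \Pi_{\lambda(0)}v(0)=0 .
\end{equation}
Each Fourier coefficient of $v(s)$ is the integral of the corresponding
coefficient of $h$ against a bounded kernel on a bounded interval.
\end{proposition}

\begin{proof}
{\it Step 1: the kernel.}
Fix a smooth $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on
$[1,\infty)$. For $s\ne\sigma$, let $I$ be the interval with endpoints $s$ and
$\sigma$, and set
\[
d=\int_I\frac{ds'}{r(s')},\qquad
D=\int_I\Big|1-\frac{\lambda(\sigma)}{\lambda(s')}\Big|ds',\qquad
\beta=\frac1{r(\sigma)}\int_I\frac{\lambda(\sigma)}{\lambda(s')}\,ds' .
\]
For $\nu\ge0$ put $y=r(\sigma)(\nu/\lambda(\sigma)-1)$ and
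\[
F_-(\nu)=e^{\beta y}(1-\chi(y)),\qquad F_+(\nu)=e^{-\beta y}\chi(y).
\]
Since $\lambda$ increases, the propagator $\exp\int_\sigma^s(\nu/\lambda-1)$
equals $e^{\beta y-D}$ if $s>\sigma$, and $e^{-\beta y-D}$ if $s<\sigma$. Define
\[
\mathcal Th(s)=\int_0^\infty\mathcal G(s,\sigma)h(\sigma)\,d\sigma,\qquad
\mathcal G(s,\sigma)=
\begin{cases}
e^{-D}F_-(A),&\sigma<s,\\
-e^{-D}F_+(A),&\sigma>s .
\end{cases}
\]
The factor $\chi(y)$ does not depend on $s$, and it vanishes once
$\lambda(\sigma)\ge\nu$. This gives \eqref{back}, the identity in
\eqref{linest}, and the last assertion. It remains to prove that
\begin{equation}\label{ker}
|\mathcal G(s,\sigma)v|_s\le C(1+d^{-1/2})e^{-d}\,|v|_\sigma .
\end{equation}
Indeed, $|\partial d/\partial\sigma|=1/r(\sigma)$, so \eqref{ker} implies the
convergence of the integral and the estimate in \eqref{linest}.

{\it Step 2: the multipliers.}
In this step $r=r(\sigma)$. For $\nu=z^2/\ell(\sigma)^2$ we have
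$y=(z^2-r^2)/r$.

On the support of $F_-$ we have $|z|\le r+1$ and $y\le1$, while $y\le|z|-r$ for
$|z|\le r$. There the $z$-derivatives of $F_-$ of order at most $n+1$ are
bounded by $C(1+\beta)^{n+1}e^{\beta y}$.

On the support of $F_+$ we have $y\ge|z|-r\ge0$ and $|y_z|\le2(1+y)$. There the
corresponding derivatives are bounded by $C(1+\beta)^{n+1}e^{-\beta y/2}$.

Hence \eqref{m1} yields
\begin{equation}\label{F1}
|F_\pm(A)v|_\sigma\le Ce^{2\beta}\beta^{-1/2}|v|_\sigma .
\end{equation}
The same bounds show that $e^{\nu/\lambda(\sigma)}F_-(\nu)$, as a function of
$z$, has $H^{n+1}$ norm at most $Ce^{2\beta}r^{1/2}$. Factoring out
$e^{-A/\lambda(\sigma)}$ and using \eqref{scale}, we get
\begin{equation}\label{F2}
\|F_-(A)v\|_\infty\le Ce^{2\beta}\,r(\sigma)^{(n+1)/2}|v|_\sigma .
\end{equation}

{\it Step 3: the gain from the growth of $\lambda$.}
We measure distances by $ds/r$. By (W1), $\log r$ is $\eta$-Lipschitz for this
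distance. Thus $r$ changes by a factor at most $2$ over distance $4M$.

Suppose that $s'$ has distance at least $4M$ from $\sigma$, and let
$r_*=\min\{r(\sigma),r(s')\}$. Apply (W2) on the part of the interval between
$\sigma$ and $s'$ that lies within distance $4M$ of the endpoint where
$r=r_*$. This gives $|\log(\lambda(s')/\lambda(\sigma))|\ge2M/r_*$. Since
$2M/r_*\le1$, it follows that
\[
\Big|1-\frac{\lambda(\sigma)}{\lambda(s')}\Big|\ge\frac M{r_*}.
\]
The remaining points of $I$ form an interval of Euclidean length at most
$8Mr(\sigma)$. Therefore
\[
D\ge M(d-4M),\qquad D\ge M\Big(\frac{|s-\sigma|}{r(\sigma)}-8M\Big).
\]
Since $\beta\le(|s-\sigma|+D)/r(\sigma)$, we obtain
\begin{equation}\label{gain}
d\le\frac DM+C,\qquad\beta\le\frac{2D}M+C .
\end{equation}

{\it Step 4: the change of scale.}
Suppose first that $\lambda(s)\le4\lambda(\sigma)$, which includes all
$s<\sigma$. Then $\ell(\sigma)/\ell(s)\le2e^d$ and
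\[
\beta\ge\frac{|s-\sigma|}{4r(\sigma)}\ge\frac{1-e^{-d}}4 .
\]
By \eqref{scale} and \eqref{F1},
\[
|\mathcal G(s,\sigma)v|_s\le C(1+d^{-1/2})\,e^{nd/2+2\beta-D}\,|v|_\sigma .
\]

Suppose next that $\lambda(s)>4\lambda(\sigma)$. Choose $s_1\in(\sigma,s)$ with
$\lambda(s_1)=2\lambda(\sigma)$. If $r(s_1)>r_0$, then (W3) gives
$s>s_1+r(s_1)$, and so $D\ge r(s_1)/2$. In either case $r(s_1)\le r_0+2D$, and
hence $r(\sigma)\le e^d(r_0+2D)$. By \eqref{F2},
\[
|\mathcal G(s,\sigma)v|_s
\le C(1+D)^{(n+1)/2}\,e^{(n+1)d/2+2\beta-D}\,|v|_\sigma .
\]
Since $\frac4M+\frac{n+3}{2M}<1$, each of these two bounds, together with
\eqref{gain}, gives \eqref{ker}.
\end{proof}

\section{Existence of entire solutions}\label{s3}

\subsection{Construction of the weights.}
The variable $a\ge0$ will be the logarithm of the envelope. Put
\[
G(a)=1+a+g(e^a).
\]
Condition \eqref{O} implies that
\begin{equation}\label{OG}
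\int_0^\infty\frac{da}{G(a)}=\infty .
\end{equation}
Indeed, if $1+g(e^a)\le a$ for arbitrarily large $a$, then
$\int_{a/2}^aG^{-1}\ge1/4$ for those $a$. Otherwise $G(a)\le2(1+g(e^a))$ for
all large $a$.

The partition in the next proof is a one-dimensional form of the stopping-time
decomposition of Fefferman and Phong; see \cite{Fe}.

\begin{lemma}\label{weights}
Let $\gamma=\eta/2$. There are $a_*>0$, a $\gamma$-Lipschitz function
$r\ge r_0$ and a continuous function $\lambda_1$ on $[0,\infty)$ such that the
following hold for $a\ge a_*$.
\begin{itemize}
\item[(a)] $G(a+r_0)\le\lambda_1(a)\le e^2G(a+r_0)$ and $r(a)\le r_0G(a)$.
\item[(b)] The function $\lambda_1(a)\exp(-\int_0^ar^{-2})$ is nondecreasing.
\item[(c)] If $r(a)>r_0$, then $\lambda_1(a+2r(a))\le2\lambda_1(a)$.
\item[(d)] For all $v\in\R$,
\[
\big|g\big(e^a\min\{|v|,e^{r(a)}\}\big)-g(e^a)\big|\,|v|
\le C(n)\,\frac{\lambda_1(a)}{r(a)}\,(1+|v|).
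\]
\end{itemize}
\end{lemma}

\begin{proof}
The function $m=\log G$ is continuous and strictly increasing. Write $m(J)$ for
its increment on an interval $J$. Divide $[0,\infty)$ into consecutive closed
intervals $J_0,J_1,\dots$ with
\[
|J_i|\,m(J_i)=3\gamma^{-2}.
\]
Their endpoints cannot accumulate at a finite point. Set $a_*=|J_0|$ and
\[
\rho(a)=\inf_i\big(|J_i|+\operatorname{dist}(a,J_i)\big),\qquad
r=\max\{r_0,\gamma\rho\}.
\]
Then $\rho$ is $1$-Lipschitz, and $\rho(a)\le a$ for $a\ge a_*$. This gives the
bound on $r$ in (a).

Let $a\ge a_*$ and $r=r(a)>r_0$, so that $3r\le\rho(a)/4$. Every $J_i$ within
distance $\rho(a)/4$ of $a$ has length at least $3\rho(a)/4$. There are at most
two such intervals, and each has $m(J_i)\le4/(\gamma^2\rho(a))$. Since
$r_0\ge20/\gamma$, we obtain
\begin{equation}\label{osc}
m(a+3r)-m(a-3r)\le\frac8{\gamma r}\le\frac25 .
\end{equation}

Next we claim that
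\begin{equation}\label{budget}
\int_{a'}^ar^{-2}\le m(a)-m(a')+1\qquad\text{for }0\le a'\le a .
\end{equation}
We have $r^{-2}=\sup_ik_i$, where
\[
k_i(x)=\min\big\{r_0^{-2},\
\gamma^{-2}(|J_i|+\operatorname{dist}(x,J_i))^{-2}\big\},\qquad
\int_\R k_i\le\frac{3\gamma^{-2}}{|J_i|}=m(J_i).
\]
The intervals $J_i\subset[a',a]$ therefore contribute at most $m(a)-m(a')$. For
any other $J_i$ and any $x\in[a',a]$,
\[
|J_i|+\operatorname{dist}(x,J_i)\ge\operatorname{dist}(x,\{a',a\}).
\]
Hence the supremum of the remaining $k_i$ has integral at most
$4/(\gamma r_0)\le1$ over $[a',a]$. This proves \eqref{budget}.

Now define
\[
\lambda_1(a)=\max_{0\le a'\le a}G(a'+r_0)\exp\int_{a'}^ar^{-2}.
\]
Property (b) and the lower bound in (a) are immediate. The upper bound follows
from \eqref{budget} on $[a'+r_0,a+r_0]$ and from
$\int_{a'}^{a'+r_0}r^{-2}\le1$. If $r=r(a)>r_0$, then \eqref{osc} gives
\[
\frac{\lambda_1(a+2r)}{\lambda_1(a)}
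\le\frac{G(a+2r+r_0)}{G(a+r_0)}\exp\int_a^{a+2r}\frac{dx}{r(x)^2}
\le\exp\Big(\frac25+\frac8r\Big)\le2,
\]
which is (c).

Finally we prove (d). If $r(a)=r_0$, both values of $g$ lie between $0$ and
$G(a+r_0)\le\lambda_1(a)$, so (d) holds with $C=r_0$. Let $r=r(a)>r_0$. If
$|v|<e^{-r}$, the left side is at most $G(a)e^{-r}\le G(a)/r$. If
$|v|\ge e^{-r}$, the two values of $g$ differ by at most $G(a+r)-G(a-r)$. This
is at most $CG(a)/r$ by \eqref{osc}.
\end{proof}

\subsection{Entire solutions with prescribed low modes.}

\begin{theorem}\label{exist}
Assume \eqref{A} and \eqref{O}, and let $w=\Pi_\Lambda w$. There is a constant
$C$ such that, for all large $K$, equation \eqref{main} has an entire solution
$u^K$ with
\[
\Pi_\Lambda u^K(0)=w,\qquad\|u^K(0)-w\|_{L^2}\le\frac CK,\qquad
\|u^K(0)\|_\infty\le C .
\]
\end{theorem}

\begin{proof}
All constants in this proof are independent of $K$, unless stated otherwise.

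{\it Step 1: change of variables.}
Write $w$ as a finite sum $\sum_kw_k$ of eigenfunctions, which are bounded. Fix
$a_0\ge a_*$ with $e^{a_0}\ge2\sum_k\|w_k\|_\infty$. Let
$K\ge\max\{1,\Lambda,L\}$ and $\lambda=K\lambda_1$. Define $a(s)$ and $\tau(s)$
for $s\ge0$ by
\[
\frac{da}{ds}=1+\frac{g(e^a)}{\lambda(a)}\in[1,2],\quad a(0)=a_0,
\qquad
\frac{d\tau}{ds}=\frac1{\lambda(a)},\quad\tau(0)=0 .
\]
From now on we regard $\lambda$ and $r$ as functions of $s$. By Lemma
\ref{weights}(a)--(c) they form an admissible pair. By Lemma \ref{weights}(a)
and \eqref{OG},
\begin{equation}\label{tauinf}
\tau(\infty)\ge\frac1{2e^2K}\int_{a_0}^\infty\frac{da}{G(a+r_0)}=\infty .
\end{equation}
This is the only use of Osgood's condition.

Put $f_0(u)=f(u)-u\,g(|u|)$ and consider the truncated nonlinearity
\[
\widetilde f(s,u)=u\,g\big(\min\{|u|,e^{a(s)+r(s)}\}\big)+f_0(u).
\]
The substitution $t=-\tau(s)$, $u(t)=e^{a(s)}v(s)$ turns
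$u_t=\Delta u-\widetilde f$ into \eqref{back} with
\[
h=h[v]=\frac{e^{-a}\widetilde f(s,e^av)-g(e^a)v}{\lambda}.
\]
By \eqref{A} and Lemma \ref{weights}(a),(d), we have the pointwise bound
\begin{equation}\label{source}
|h[v]|\le\frac{C}{K\,r(s)}\,(1+|v|).
\end{equation}

{\it Step 2: a fixed point.}
The function $v^0(s)=e^{-a_0}e^{\tau(s)A-s}w$ solves \eqref{back} with $h=0$.
Since $\Lambda\tau(s)\le s$, we have $\|v^0(s)\|_\infty\le1/2$. Give
$C([0,\infty);L^2(\Omega))$ the topology of locally uniform convergence, and
set
\[
\mathcal K=\{v:\ |v(s)|_s\le1\text{ for all }s\ge0\},\qquad
\Psi(v)=v^0+\mathcal Th[v].
\]
The set $\mathcal K$ is closed and convex. By \eqref{source} and Proposition
\ref{lin},
\begin{equation}\label{small}
\sup_s|\mathcal Th[v](s)|_s\le C/K\qquad\text{for }v\in\mathcal K .
\end{equation}
Hence $|\Psi(v)(s)|_s\le1$ when $K$ is large.

Fix such a $K$. In the original variables, $\Psi(v)$ solves a forward heat
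equation on $(-\infty,0]$. Both the solution and its source are bounded in
$L^2(\Omega)$ on bounded time intervals, uniformly in $v\in\mathcal K$. By
Duhamel's formula, started one unit of time earlier, these solutions are
locally uniformly bounded and H\"older continuous with values in
$H^1_0(\Omega)$. Thus $\Psi(\mathcal K)$ is a relatively compact subset of
$\mathcal K$.

If $v_j\to v$ in $\mathcal K$, then $h[v_j](s)\to h[v](s)$ in $L^2$ for each
$s$, by continuity of $\widetilde f$ and \eqref{source}. The last assertion of
Proposition \ref{lin} and dominated convergence show that each Fourier
coefficient of $\Psi(v_j)(s)$ converges to that of $\Psi(v)(s)$. Together with
compactness, this proves that $\Psi$ is continuous. The Schauder--Tychonoff
theorem gives a fixed point $v\in\mathcal K$.

{\it Step 3: removal of the truncation.}
The corresponding function $u$ solves $u_t=\Delta u-c(t,x)u$, where $c\ge-L$
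and $c$ is bounded on bounded time intervals. Hence
$|u(t)|\le e^{L\theta}e^{\theta\Delta}|u(t-\theta)|$ for $\theta>0$. Take
$t=-\tau(s)$ and $\theta=\tau(s+1)-\tau(s)$. Then
$1/\lambda(s+1)\le\theta\le1/K$, so that $L\theta\le1$ and
$\ell(s+1)/\sqrt\theta\le r(s+1)$. By \eqref{scale} and \eqref{r0},
\begin{equation}\label{sup}
\|v(s)\|_\infty\le e^3C_0\big(1+r(s+1)\big)^{n/2}\,|v(s+1)|_{s+1}\le e^{r(s)} .
\end{equation}
Therefore $\widetilde f(s,u)=f(u)$. By \eqref{tauinf}, $u$ is an ancient
solution of \eqref{main}, and it extends to all $t>0$.

Finally, $u(0)-w=e^{a_0}\mathcal Th[v](0)$. This function is annihilated by
$\Pi_\Lambda$ because $\lambda(0)\ge\Lambda$. For large $K$ we have
$\ell(0)\le1$, so its $L^2$ norm is at most $C/K$ by \eqref{small} and
\eqref{scale}. The uniform bound follows from \eqref{sup} at $s=0$, where $r$
does not depend on $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
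Theorem \ref{exist} shows that (a) implies (c), and that it implies
$\Pi_\Lambda\mathcal E=\Pi_\Lambda L^2(\Omega)$. Clearly (c) implies (b).

Suppose that (a) fails. Then $g$ is unbounded, and there is $y_0>0$ such that
$\pm f(\pm y)\ge\frac12yg(y)$ for $y\ge y_0$. Let $y'=-\frac12yg(y)$ with
$y(0)=\|u(0)\|_\infty$. Then $y+y_0$ is a supersolution and $-y-y_0$ is a
subsolution, so $\|u(T)\|_\infty\le y(T)+y_0$. Since
$\int^\infty dy/(yg(y))<\infty$, the number $y(T)$ is bounded independently of
$y(0)$. Thus the range of $S(T)$ is bounded, and (b) fails.

It remains to treat a regular $\Omega$ under (a). The heat semigroup is then
strongly continuous on $C_0(\Omega)$ and maps $L^2(\Omega)$ boundedly into it
for positive times. Hence $\mathcal E\subset C_0(\Omega)$, and finite sums $w$
of eigenfunctions are dense in $C_0(\Omega)$. For such a $w$, the difference
$u^K(t)-S(t)w$ solves a linear heat equation on $0\le t\le1$ with a potential
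bounded independently of $K$. So $u^K(t)\to S(t)w$ uniformly for each
$t\in(0,1]$. Since $u^K(t)\in\mathcal E$ and $S(t)w\to w$ uniformly as $t\to0$,
the proof is complete.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{s4}

Let $P(u)=|u|^{p-1}u$ and $\alpha=\min\{1,p-1\}$, so that $P'$ is locally
$\alpha$-H\"older continuous. Put $k=n$ in case (i) and $k=1$ in case (ii). In
both cases $p$ is subcritical in dimension $k$. Therefore
$-\Delta\phi=P(\phi)$ has a bounded positive solution on $Q=(0,1)^k$ with zero
boundary values; see \cite[Chapter I]{QS}. We extend functions on $Q$ to $\R^k$
by odd reflection, and then to $\R^n$ as functions of the first $k$ variables.
This makes $\phi$ a periodic classical steady state on $\R^n$.

\subsection{A periodic connecting orbit and its linearization.}
The first lemma is standard. We prove it with barriers made from the principal
eigenfunction, a device used in \cite{FMN} and \cite[Section 3]{LSW}.

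\begin{lemma}\label{orbit}
There are $\kappa,c,C>0$ and an entire solution $U$ of $U_t=\Delta U+P(U)$ on
$Q$, with zero boundary values, such that
\[
\|U(t)-\phi\|_\infty\le Ce^{\kappa t}\ \ (t\le0),\qquad
\|U(t)\|_\infty\le Ce^{-ct}\ \ (t\ge0).
\]
\end{lemma}

\begin{proof}
Let $\kappa$ be the principal Dirichlet eigenvalue of $\Delta+P'(\phi)$ on $Q$,
with eigenfunction $\psi_0>0$. Testing with $\phi$ shows that $\kappa>0$. Both
$\phi$ and $\psi_0$ solve linear equations with bounded potentials, so each is
comparable to its own heat evolution in $Q$ at time one. Hence both are
comparable to $\prod_i\sin\pi x_i$.

For $u=\phi-\theta(t)\psi_0$ with $0\le\theta\le1$ we have
\[
\big|u_t-\Delta u-P(u)-(\kappa\theta-\theta')\psi_0\big|
\le C\theta^{1+\alpha}\psi_0 .
\]
Put $\theta_\pm=e^{\kappa t}\pm Be^{(1+\alpha)\kappa t}$ with $B$ large. For
$t$ sufficiently negative, $\phi-\theta_+\psi_0$ is a positive subsolution,
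and it lies below the supersolution $\phi-\theta_-\psi_0$. Solving from the
subsolution at time $-j$ and letting $j\to\infty$ gives a solution $U$ between
them.

At some time we have $0\le U\le\vartheta\phi$ with $\vartheta<1$. The solution
starting from the supersolution $\vartheta\phi$ decreases to a steady state
$\zeta$ with $0\le\zeta\le\vartheta\phi$. The identity
$\int_Q\zeta\phi\,(\phi^{p-1}-\zeta^{p-1})=0$ forces $\zeta=0$. Thus $U$ is
global and tends to zero. The decay is exponential because zero is linearly
stable on $Q$.
\end{proof}

Let $V=P'(U)$ and $V_-=P'(\phi)$, regarded as periodic functions on $\R^n$. Let
$\mu$ be the principal \emph{periodic} eigenvalue of $\Delta+V_-$, with
eigenfunction $\psi>0$. Since $V_-\ge0$ and $V_-\not\equiv0$, we have $\mu>0$.
Set
\[
A=-\Delta-V_-+\mu,\qquad\delta=\tfrac14\alpha\min\{\kappa,\mu\}.
\]
Since $A\psi=0$, the Dirichlet realization of $A$ on any open set is
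nonnegative, and comparison with $\psi$ gives
\begin{equation}\label{sg}
\|e^{-tA}\|_{L^\infty\to L^\infty}\le\frac{\max\psi}{\min\psi},\qquad t\ge0 .
\end{equation}
We shall use the operator
\[
\mathcal Jq(t)=\int_{-\infty}^te^{(t-t')(\mu-A)}q(t')\,dt' .
\]
By \eqref{sg}, on any half-line $t\le-T_0$,
\begin{equation}\label{J}
\|q(t)\|_\infty\le e^{(\mu+\delta)t}\quad\Longrightarrow\quad
\|\mathcal Jq(t)\|_\infty\le Ce^{(\mu+\delta)t}.
\end{equation}

\begin{lemma}\label{H}
The equation $H_t=\Delta H+VH$ has a spatially periodic entire solution on
$\R^n$ such that
\[
C^{-1}\le\frac{H}{\min\{1,e^{\mu t}\}}\le C,\qquad|\nabla H|\le CH,
\]
and $H=e^{\mu t}\psi+O(e^{(\mu+\delta)t})$ as $t\to-\infty$. As $t\to+\infty$,
it converges uniformly to a constant $H_\infty>0$.
\end{lemma}

\begin{proof}
For $t\le0$ we have $\|V(t)-V_-\|_\infty\le Ce^{2\delta t}$. By \eqref{J}, for
large $T_0$ the map $H\mapsto e^{\mu t}\psi+\mathcal J((V-V_-)H)$ is a
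contraction on periodic functions, in the norm
\begin{equation}\label{norm}
\sup_{t\le-T_0}e^{-(\mu-\delta)t}\|H(t)\|_\infty .
\end{equation}
Its fixed point has the stated expansion. It is therefore positive for very
negative $t$, and it continues as a positive solution for all $t$.

For $t\ge0$ the potential $V$ is nonnegative and decays exponentially. Hence
$H$ stays bounded, its minimum is nondecreasing, and Duhamel's formula on the
torus shows that it converges to a constant. The gradient bound follows from
interior parabolic estimates.
\end{proof}

\subsection{Construction of the ancient solutions.}

\begin{proof}[Proof of Theorem \ref{T2}]
In case (i) we may assume, by scaling and translation, that the grid is
$\mathbb Z^n$, and by density that $w\in C_c^\infty(\Omega)$. In case (ii) we
may assume that $w$ is smooth with bounded derivatives. For a large integer $N$
put
\[
\varepsilon=N^{-2/(p-1)},\qquad w_N(x)=\frac{w(x/N)}{H_\infty},\qquad
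t_N=(\log N)^2 .
\]
We work on $N\Omega$, and $A$ now denotes the Dirichlet realization there. In
case (i), $\partial(N\Omega)$ lies in the hyperplanes of the grid, on which $U$
and $\phi$ vanish. So in both cases they solve \eqref{main} on $N\Omega$. We
look for a solution of the form $U+\varepsilon z$. Constants below are
independent of $N$.

{\it Step 1: an ancient solution of the linearized equation.}
Fix a smooth function $\omega$ on $[0,\infty)$ with $\omega(0)=1$ and
$\omega=0$ on $[\delta/2,\infty)$. For $t\le0$ put
\[
F_t(\nu)=e^{-t\nu}\omega(\nu),\qquad z^0(t)=e^{\mu t}F_t(A)(\psi w_N).
\]
Then $z^0_t=\Delta z^0+V_-z^0$, and \eqref{m2} gives
\begin{equation}\label{z0}
\|z^0(t)\|_\infty\le C_1e^{(\mu-\delta)t}.
\end{equation}
We have
\[
A(\psi w_N)=-2\nabla\psi\cdot\nabla w_N-\psi\Delta w_N=O(1/N).
\]
By \eqref{sg}, it follows that $\|(1-e^{-A})(\psi w_N)\|_\infty\le C/N$.
Moreover,
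\[
F_t(\nu)-1=\big(\widetilde F_t(\nu)-1\big)(1-e^{-\nu}),\qquad
\widetilde F_t(\nu)=\frac{F_t(\nu)-e^{-\nu}}{1-e^{-\nu}} .
\]
The function $\widetilde F_t$ is smooth on $[0,\infty)$, and it decays like
$e^{-\nu}$ together with its derivatives. So \eqref{m2} applies to it, and for
each fixed $t\le0$,
\begin{equation}\label{z0lim}
\|z^0(t)-e^{\mu t}\psi w_N\|_\infty\le C(t)/N .
\end{equation}

{\it Step 2: the nonlinear equation near $t=-\infty$.}
The equation for $z$ is
\[
z_t=(\mu-A)z+\mathcal N(z),\qquad
\mathcal N(z)=\frac{P(U+\varepsilon z)-P(U)}\varepsilon-V_-z .
\]
We have $\mathcal N(0)=0$. For $t\le0$ and $|z|\le2C_1e^{(\mu-\delta)t}$,
\[
|\partial_z\mathcal N|=|P'(U+\varepsilon z)-P'(\phi)|
\le C\big(e^{\kappa t}+e^{(\mu-\delta)t}\big)^\alpha\le Ce^{2\delta t}.
\]
By \eqref{J} and \eqref{z0}, the map $z\mapsto z^0+\mathcal J\mathcal N(z)$ is
a contraction of the ball of radius $2C_1$ in the norm \eqref{norm}, for some
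$T_0$ independent of $N$. Its fixed point satisfies
\[
\|z(t)-z^0(t)\|_\infty\le Ce^{(\mu+\delta)t},\qquad t\le-T_0 .
\]
Put $E=z-Hw_N$. By \eqref{z0lim} and Lemma \ref{H}, for each $T\ge T_0$,
\begin{equation}\label{ET}
\limsup_{N\to\infty}\|E(-T)/H(-T)\|_\infty\le Ce^{-\delta T}.
\end{equation}

{\it Step 3: passage along the connecting orbit.}
Continue $z$ forward in time. The function $E$ has zero boundary values and
solves
\[
E_t-\Delta E-VE=\frac{P(U+\varepsilon z)-P(U)}\varepsilon-Vz
+2\nabla H\cdot\nabla w_N+H\Delta w_N .
\]
As long as $|E|\le H$, we have $|z|\le CH\le C$. The right side is then bounded
in modulus by $C(\varepsilon^\alpha+N^{-1})H$. Comparison gives
\begin{equation}\label{Eest}
\frac{|E(t)|}{H(t)}\le\|E(-T)/H(-T)\|_\infty
+C(t+T)\big(\varepsilon^\alpha+N^{-1}\big),\qquad t\ge-T .
\end{equation}
Take $T$ large and then $N$ large. By \eqref{ET}, the right side of
\eqref{Eest} is less than $1/2$ for $t\le t_N$. By continuation, $z$ exists and
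\eqref{Eest} holds up to time $t_N$. Letting $N\to\infty$ and then
$T\to\infty$, we find that $\|E(t_N)\|_\infty\to0$. Since $H(t_N)\to H_\infty$,
\begin{equation}\label{final}
\|z(t_N)-w(\cdot/N)\|_\infty\to0 .
\end{equation}

{\it Step 4: scaling back.}
For $t\le0$ and $x\in\Omega$ set
\[
u_N(t,x)=\varepsilon^{-1}U(t_N+N^2t,Nx)+z(t_N+N^2t,Nx).
\]
By the scaling invariance of the equation, $u_N$ is a bounded ancient solution
of \eqref{main} on $\Omega$. As $t\to-\infty$, it converges uniformly to the
steady state $\varepsilon^{-1}\phi(Nx)$. Finally,
\[
\varepsilon^{-1}\|U(t_N)\|_\infty\le CN^{2/(p-1)}e^{-c(\log N)^2}\to0,
\]
so \eqref{final} shows that $u_N(0)\to w$ uniformly.
\end{proof}

\end{document}
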